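\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand\kk{\ensuremath{\mathbb{K}}}
\newcommand\vnp{\ensuremath{\mathsf{VNP}}}
\newcommand\Newt{\ensuremath{\mathrm{Newt}}}
\newcommand\per{\ensuremath{\mathrm{per}}}

\title{From Newton Polygons to the Permanent:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koiran, Portier, Tavenas and Thomass\'e showed that a weak upper bound on the
number of edges of the Newton polygon of a sum of products of sparse
polynomials would rule out polynomial size arithmetic circuits for the
permanent. Their argument rests on Valiant's criterion, on the
$\vnp$-completeness of the permanent and on reduction to depth four.
We prove their theorem from the definitions in about two pages.
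One polynomial identity, based on the factorization of $a^2-b^2$, takes the
place of completeness theory. The depth reduction is obtained by counting
stacks of logarithmic height.
\end{abstract}

\section{Introduction}

Let $f(X,Y)$ be a sum of $k$ products of $m$ polynomials with at most $t$
monomials each. Koiran, Portier, Tavenas and Thomass\'e~\cite{KPTT}
conjectured that the Newton polygon of $f$ has $(kmt)^{O(1)}$ edges. Their main
theorem says that the far weaker bound $2^{(m+\log kt)^c}$, for any $c<2$,
would already give a superpolynomial lower bound for the permanent.
A recent preprint of Frijio~\cite{Frijio} refutes the polynomial bound, with
examples that have $2^n$ edges and $\log(kmt)=O(n/(\log n)^{1/4})$. This
estimate does not contradict the weaker bound when $1<c<2$. To our knowledge
the hypothesis of the theorem is still open in that range.

The proof in~\cite{KPTT}, which adapts an argument of Koiran~\cite{Koi11},
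is a short deduction from three general results. Valiant's criterion places a
certain polynomial family in $\vnp$. The completeness of the
permanent~\cite{Valiant,Burg} turns small circuits for the permanent into small
circuits for this family. Reduction to depth four~\cite{AV,Koi12} then turns
these circuits into sums of products of sparse polynomials.
Garc\'{\i}a-Marco, Koiran and Tavenas~\cite{GKT} take the same route with the
sharper depth reduction of~\cite{Tavenas}.

Two of the ingredients have since been simplified. Orzel, Srinivasan, Tavenas
and Yehudayoff~\cite{OSTY} gave a modular proof of completeness. It starts from
the description of $\vnp$ by Boolean sums of formulas, simulates formulas by
permanents, and removes the sums with two gadgets. Chillara, Kumar, Saptharishi
and Vinay~\cite{CKSV} gave a short proof of the reduction to depth four, which
starts from the parallelization theorem of Valiant, Skyum, Berkowitz and
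Rackoff~\cite{VSBR}.

In this paper we give a proof that quotes none of these results. We keep the
hard polynomial of~\cite{KPTT} and the plan of lifting it to a polynomial of low
degree in many variables. There are three changes.
\begin{itemize}
\item[-] We square binary integers without propagating the carries. The lifted
polynomial is then a coefficient of an explicit product, and no Boolean
computation has to be simulated.
\item[-] We make all the factors of this product affine by repeating a single
identity. A coefficient of a product of affine polynomials is, up to a constant,
a permanent. The class $\vnp$, formulas and cycle covers play no part.
\item[-] We expand the circuit directly, always working on the factor of smaller
degree. The circuit is never balanced or rebuilt.
\end{itemize}

\subsection*{Organization of the paper}

Section~\ref{polygons} contains the definitions and the statement of the
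theorem. Section~\ref{proof} contains the whole proof, followed by the version
for sums of powers. In Section~\ref{final} we indicate the earlier ideas behind
the lemmas and mention two open problems.

\section{Newton Polygons and the Permanent} \label{polygons}

As in~\cite{KPTT}, $\kk$ is any field of characteristic $0$. Logarithms are in
base~$2$. For $f\in\kk[X,Y]$, the Newton polygon $\Newt(f)$ is the convex hull
of the exponent pairs of the monomials of $f$. We are interested in polynomials
\begin{equation} \label{sps}
f(X,Y)=\sum_{i=1}^k\prod_{j=1}^m f_{ij}(X,Y),
\end{equation}
where each $f_{ij}\in\kk[X,Y]$ has at most $t$ monomials.

An arithmetic circuit of size $s$ is a sequence of $s$ polynomials, called
gates. Each gate is a variable, an element of $\kk$, or the sum or product of
two earlier gates. The circuit computes its last gate. The permanent of a
matrix $M$ of order $N$ is $\per(M)=\sum_{\pi\in S_N}\prod_i M_{i,\pi(i)}$.

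\begin{theorem}[{\cite[Theorem~1]{KPTT}}] \label{main}
Let $c<2$ be a constant. Suppose that $\Newt(f)$ has at most
$2^{(m+\log kt)^c}$ edges for every $f$ of the form~(\ref{sps}) with $kmt$
sufficiently large. Then the permanent has no arithmetic circuits of polynomial
size over $\kk$.
\end{theorem}

\section{Proof of Theorem~\ref{main}, and Sums of Powers} \label{proof}

Following~\cite{KPTT}, we test the hypothesis on
$$f_n(X,Y)=\sum_{\nu=0}^{2^n-1}X^{\nu}Y^{\nu^2},\qquad n\geq 2.$$
The exponent pairs lie on a parabola, so $\Newt(f_n)$ has $2^n$ edges. We will
show that small circuits for the permanent would put $f_n$ in the
form~(\ref{sps}) with $m+\log kt=O(\sqrt n\log^2 n)$.

If $\nu$ has binary digits $\alpha=(\alpha_0,\ldots,\alpha_{n-1})$, then
$$\nu^2=\sum_{l=0}^{2n-2}\sigma_l(\alpha)2^l,\qquad\text{where}\quad
\sigma_l(\alpha)=\sum_{i+j=l}\alpha_i\alpha_j\in\{0,\ldots,n\}.$$
Take variables $x_i$ and $y_{l,e}$ for $0\leq i<n$, $0\leq l\leq 2n-2$ and
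$0\leq e\leq n$, and set
$$h_n=\sum_{\alpha\in\{0,1\}^n}\ \prod_i x_i^{\alpha_i}
\prod_l y_{l,\sigma_l(\alpha)}.$$
This polynomial has $O(n^2)$ variables and degree less than $3n$. It becomes
$f_n$ under the substitution
\begin{equation} \label{subst}
x_i\mapsto X^{2^i},\qquad y_{l,e}\mapsto Y^{e2^l}.
\end{equation}

\subsection*{Writing $h_n$ as a permanent}

We write $[\mu]P$ for the coefficient of a monomial $\mu$ in $P$, where $P$ is
viewed as a polynomial in a specified set of variables. In the next lemma these
are the new variables $u_i$ and $z_l$. The middle product runs over all $n^2$
ordered pairs $(i,j)$.

\begin{lemma} \label{coefficient}
Let $\mu=\prod_i u_i^{2n}\prod_l z_l^n$. Then
$$h_n=[\mu]\ \prod_i\bigl(x_i+u_i^{2n}\bigr)\
\prod_{i,j}\bigl(1+u_i+u_j+u_iu_jz_{i+j}\bigr)\
\prod_l\Bigl(\sum_{e=0}^n y_{l,e}z_l^{n-e}\Bigr).$$
\end{lemma}

\begin{proof}
Choose a term in each factor of the first product. Set $\alpha_i=1$ if $x_i$ is
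chosen and $\alpha_i=0$ otherwise. To obtain $\mu$, the middle product must
supply $u_i^{2n\alpha_i}$. Its degree in $u_i$ is $2n$, so this is either the
lowest or the highest power of $u_i$ available. We are therefore forced to
choose $u_i^{\alpha_i}u_j^{\alpha_j}z_{i+j}^{\alpha_i\alpha_j}$ in the factor
$(i,j)$. These terms supply $z_l^{\sigma_l(\alpha)}$, which forces
$e=\sigma_l(\alpha)$ in the last product. Thus each $\alpha$ contributes exactly
its term of $h_n$.
\end{proof}

Every coefficient of this kind is a permanent, up to a constant factor.

\begin{lemma} \label{permanent}
Let $P_1,\ldots,P_q$ be polynomials over a commutative ring, and let $D$ be the
sum of the degrees of all their monomials. Let $h=[\mu]P_1\cdots P_q$ be
nonzero. Then $\lambda h=\per(M)$ for some integer $\lambda\geq 1$ and some
matrix $M$ of order at most $q+5D$ whose entries are $0$, $\pm1$ or coefficients
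of the $P_i$.
\end{lemma}

\begin{proof}
Suppose that some $P_i$ has a term of degree at least $2$. Write this term as
$Buv$, where $u$ and $v$ are variables (possibly equal), and write $P_i=A+Buv$.
For new variables $a$ and $b$ we have
\begin{equation} \label{identity}
A+Buv=[a^2b^2]\ (A+Bb)(b-1)\cdot(a+u)(a+v)\cdot(a-b)(a+b).
\end{equation}
Indeed, the last two factors give $a^2-b^2$. The term $a^2$ must be matched with
$Bb^2$ from the first two factors and $uv$ from the middle two. The term $-b^2$
must be matched with $-A$ and $a^2$.

We can therefore replace $P_i$ by $A+Bb$, append the five other factors
of~(\ref{identity}), and replace $\mu$ by $\mu a^2b^2$, without changing $h$.
The appended factors are affine, and the degree of one term of $P_i$ has dropped
by one. After at most $D$ such steps we reach an expression
$$h=[w_1^{e_1}\cdots w_p^{e_p}]\ \prod_{i=1}^N
(\gamma_{i0}+\gamma_{i1}w_1+\cdots+\gamma_{ip}w_p),\qquad N\leq q+5D,$$
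in which each $\gamma_{ij}$ is $0$, $\pm1$ or one of the original coefficients.
Let $e_0=N-e_1-\cdots-e_p$. This is nonnegative since $h\neq0$. Then $h$ is the
sum of $\prod_i\gamma_{i,\varphi(i)}$ over the maps
$\varphi:\{1,\ldots,N\}\to\{0,\ldots,p\}$ that take each value $j$ exactly $e_j$
times. Let $M$ consist of $e_j$ copies of the column $(\gamma_{ij})_i$ for
$j=0,\ldots,p$. Each map $\varphi$ comes from exactly $e_0!\cdots e_p!$
permutations, so $\per(M)=e_0!\cdots e_p!\,h$.
\end{proof}

\subsection*{Expanding a circuit}

\begin{lemma} \label{expand}
Let $h$ be a polynomial of degree at most $d=r^2$ computed by a circuit of size
$s$, and let $W=(sd+1)^{1+\log d}$. Then $h$ is a sum of at most $W^r$ products
of $r$ polynomials of degree at most $r$.
\end{lemma}

\begin{proof}
Let $G$ be the set of nonzero homogeneous components of degrees $1,\ldots,d$ of
the gates, so that $|G|\leq sd$. It has the following property.
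\begin{itemize}
\item[$(*)$] Every $g\in G$ of degree $e\geq2$ is a linear combination of
products $g'g''$ of degree $e$, with $g',g''\in G$ and $\deg g'\geq\deg g''$.
\end{itemize}
This follows by induction along the circuit, since homogeneous components
satisfy $(P+Q)_e=P_e+Q_e$ and
$(PQ)_e=P_0Q_e+Q_0P_e+\sum_{0<i<e}P_iQ_{e-i}$.

Call a product $g_1\cdots g_l$ of elements of $G$ a \emph{stack} if it has
degree at most $d$ and
$$\deg g_i\ \geq\ \deg(g_{i+1}\cdots g_l)\qquad\text{for all } i<l.$$
The empty product $1$ is a stack, and so is every element of $G$. Reading a
stack from right to left, the degree at least doubles with each new factor.
Hence $l\leq1+\log d$, and there are at most $W$ stacks. Let $V_e$ be the linear
span of the stacks of degree at most $e$. Then $h\in V_d$ and $V_0=\kk$.

If the last factor of a stack has degree at least $2$, expand it by $(*)$. This
gives a linear combination of stacks of the same degree, whose last factors have
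smaller degree. Repeat until all last factors have degree $1$. Removing the last
factor of a stack leaves a stack. Consequently, for $1\leq e\leq d$, every
element of $V_e$ is a sum of terms $L\cdot S$ with $\deg L\leq1$ and
$S\in V_{e-1}$.

Apply this $r$ times and collect terms. For $r\leq e\leq d$, every element of
$V_e$ is then written as
$$\sum_S Q_S\cdot S,\qquad \deg Q_S\leq r,$$
where $S$ ranges over the stacks of degree at most $e-r$. This sum has at most
$W$ terms. Starting from $h$ and using it successively for $e=d,d-r,\ldots,r$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the permanent has circuits of polynomial size. Apply
Lemma~\ref{permanent} over the ring $\kk[x,y]$ to the product in
Lemma~\ref{coefficient}, for which $q=O(n^2)$ and $D=O(n^3)$. Since $\kk$ has
characteristic $0$, we get $h_n=\lambda^{-1}\per(M)$, where $M$ has order
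$O(n^3)$ and its entries are variables of $h_n$ or integers. So $h_n$ has a
circuit of size $n^{O(1)}$.

Let $m=\lceil\sqrt{3n}\,\rceil$. By Lemma~\ref{expand} with $r=m$, the
polynomial $h_n$ is a sum of $k=2^{O(\sqrt n\log^2n)}$ products of $m$
polynomials of degree at most $m$. As there are $O(n^2)$ variables, any
polynomial of degree at most $m$ has at most $t=2^{O(\sqrt n\log n)}$ monomials.
The substitution~(\ref{subst}) sends monomials to monomials, so it puts $f_n$ in
the form~(\ref{sps}) with these values of $k$, $m$ and $t$.

We may assume $c\geq1$, because increasing $c$ weakens the hypothesis. Since
$kmt\geq m$ tends to infinity, the hypothesis applies for all large $n$ and gives
$$n\ \leq\ (m+\log kt)^c\ =\ O\bigl(n^{c/2}\log^{2c}n\bigr).$$
This is impossible for $c<2$.
\end{proof}

The refinement to sums of powers follows by polarization, as it does
in~\cite{KPTT}.

\begin{theorem}[{\cite[Theorem~3]{KPTT}}] \label{powers}
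Theorem~\ref{main} remains true if the bound on the number of edges is assumed
only for polynomials $f=\sum_{i=1}^k a_if_i^m$, where $a_i\in\kk$ and each $f_i$
has at most $t$ monomials.
\end{theorem}

\begin{proof}
Before substituting~(\ref{subst}), rewrite each product in the expansion of
$h_n$ by the inclusion--exclusion formula
$$m!\,Q_1\cdots Q_m=\sum_{J\subseteq\{1,\ldots,m\}}(-1)^{m-|J|}
\Bigl(\sum_{j\in J}Q_j\Bigr)^m.$$
The inner sums still have degree at most $m$, so $t$ is unchanged, while $\log k$
grows by $m$. We reach the same contradiction.
\end{proof}

\begin{remark} \label{characteristic}
A remark in~\cite{KPTT} extends Theorem~\ref{main} to fields of odd
characteristic. Our proof of Theorem~\ref{main} uses characteristic $0$ only to
divide by $\lambda$. For that extension, one would still obtain the circuit for
$h_n$ from Valiant's criterion and completeness theorem. The rest of the proof
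is valid over every field.
\end{remark}

\section{Final Remarks} \label{final}

The lemmas draw on several known ideas. The link between products of linear
forms and permanents with repeated columns is classical; see~\cite{Minc}.
Identity~(\ref{identity}), which we have not seen elsewhere, does the job of the
gadgets in~\cite{Valiant,OSTY}. The cancellation of $ab$ in $(a-b)(a+b)$ is the
algebraic form of two-photon interference, and in this respect the closest
earlier work is Aaronson's linear-optical proof that the permanent is
$\#\mathsf P$-hard~\cite{Aaronson}.

The statement of Lemma~\ref{expand} is essentially Koiran's depth
reduction~\cite{Koi12}. The idea of passing through a branching program of
quasi-polynomial size and cutting it into $\sqrt d$ pieces is also taken from
that paper, where the program is built from weakly skew circuits~\cite{MP}.
Here the stacks are its states, and they are written down at once.
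Property~$(*)$ is the usual homogenization argument. Branching programs with a
stack were related to circuits by Mengel~\cite{Mengel}. Keeping a stack short by
treating the smaller part first is a device familiar from Hoare's
quicksort~\cite{Hoare}.

Two questions remain.
\begin{enumerate}
\item Can $f_n$ be put in the form~(\ref{sps}) with $m+\log kt=n^{1/2+o(1)}$,
with no assumption on the permanent? This would go well beyond~\cite{Frijio} and
would refute the hypothesis of Theorem~\ref{main} for every $c<2$.
\item Is there an equally short proof of a version of Lemma~\ref{permanent} in
which $\lambda$ is a power of $2$? This would remove the appeal to Valiant's
results in Remark~\ref{characteristic}.
\end{enumerate}

\end{document}
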